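\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\net}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}

\title[A short proof of concentration for noncommutative polynomials]
{A short proof of concentration for noncommutative polynomials in
random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Meckes--Szarek concentration inequality
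for traces of noncommutative polynomials in random matrices, including
its non-centered form. A moment inequality for convex functions takes
the place of the truncation argument.
\end{abstract}

\maketitle

\section{Introduction}

Meckes and Szarek \cite{MS} showed that the trace of a polynomial in
independent random matrices is concentrated as soon as convex Lipschitz
functions of each matrix are. Such a trace is in general neither convex
nor Lipschitz. Most of their proof deals with the second defect, by
constructing a family of convex Lipschitz truncations, comparing their
medians, and choosing the truncation level. The purpose of this note is
to prove the same theorem without any of these steps.

The plan is to apply the hypothesis only to linear functionals, norms,
and distances to convex sets, all of which are already Lipschitz. The
distance to a \emph{randomly chosen} sublevel set of a convex function
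$f$ controls both tails of $f$ at once. In a few lines this bounds the
moments of $f-\E f$ by those of the gradient. A two-term identity then
expresses the trace of a monomial through convex functions whose
gradients are bounded by a power of a Schatten norm. The two regimes in
the theorem come from the mean and the fluctuation of that norm.

The proof occupies Sections \ref{S:ccp}, \ref{S:special} and
\ref{S:general}; the one fact it quotes is the standard estimate for a
net on the sphere. Section \ref{S:shortcut}, which is not needed for the
theorem, shows that for centered matrices one can even do without block
matrices and spectral theory.

\section{Convex concentration in terms of moments}\label{S:ccp}

Let $X$ be a random vector in a finite-dimensional real Euclidean space
$(V,\abs{\cdot})$, and let $X'$ be an independent copy of $X$. Following
\cite{MS}, $X$ has the \emph{convex concentration property} (CCP) with
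parameters $K,\kappa>0$ if
\[
\Prob\bigl[\abs{g(X)-\M g(X)}\ge t\bigr]\le Ke^{-\kappa t^2}
\qquad (t>0)
\]
whenever $g:V\to\R$ is convex and $1$-Lipschitz. Here $\M$ is a median.

Define $\sigma(X)$ to be the least $\sigma\ge0$ such that, for all such
$g$ and all $r\ge1$,
\begin{equation}\label{E:sigma}
\norm{g(X)-\E g(X)}_{L_r}\le\norm{g(X)-g(X')}_{L_r}\le\sigma\sqrt r .
\end{equation}
(The first inequality is Jensen's.) Integrating the tail shows that the
CCP bounds $\sigma(X)$ in terms of $K$ and $\kappa$ alone.

We record three immediate consequences of the definition. First,
$\sigma(TX)\le\norm{T}\sigma(X)$ for every real-linear map $T$ between
Euclidean spaces. Second, if $X_1,\dots,X_m$ are independent, then
\[
\sigma\bigl((X_1,\dots,X_m)\bigr)\le\sigma(X_1)+\dots+\sigma(X_m),
\]
as one sees by replacing the $X_j$ with their copies one at a time.
Third, if $D\subseteq V$ is nonempty, closed and convex, then
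\begin{equation}\label{E:dist}
\Prob[X\in D]\cdot\E\dist(X,D)^r\le\bigl(\sigma(X)\sqrt r\bigr)^r
\qquad(r\ge1).
\end{equation}
For this, take $g=\dist(\cdot,D)$ in \eqref{E:sigma} and integrate only
over the event $X'\in D$, on which $g(X')=0$.

\section{Matrix ensembles: the theorem}

Write $M_n$ for the complex $n\times n$ matrices, $M_n^{sa}$ for the
Hermitian ones, and $\norm{\cdot}_p$ for the Schatten $p$-norm. Matrices
and tuples of matrices form real Euclidean spaces under the
Hilbert--Schmidt norm, and the CCP always refers to this norm. The
letters $C,c$ denote positive constants which may change at each
appearance. They depend only on $m,d,K,\kappa$ and the constant $C_0$
below.

\begin{thm}[Meckes--Szarek]\label{T:main}
Fix $m,d\ge1$. Suppose that $X_1,\dots,X_m\in M_n$ are independent and
have the CCP with parameters $K,\kappa$. If $d\ge2$, suppose also that
\begin{equation}\label{E:mean}
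\norm{\E X_j}_{2(d-1)}\le C_0\,n^{d/(2(d-1))}\qquad(1\le j\le m),
\end{equation}
as is the case for centered matrices. Put
$Z_P=\tr P(X_1/\sqrt n,\dots,X_m/\sqrt n)$, where $P$ is a
noncommutative $*$-polynomial of degree at most $d$ with coefficients in
the closed unit disc. Then
\begin{align}
\Prob\bigl[\abs{Z_P-\E Z_P}\ge t\bigr]
 &\le C\exp\bigl[-c\min\{t^2,nt^{2/d}\}\bigr] &&(t>0),\label{E:tail}\\
\norm{Z_P-\E Z_P}_{L_q}
 &\le C\max\bigl\{\sqrt q,\,(q/n)^{d/2}\bigr\} &&(q\ge1).\label{E:moment}
\end{align}
\end{thm}

\noindent{\bf Remarks:}
\begin{enumerate}
\item These are Theorem 1 and Corollary 2 of \cite{MS}. We prove them in
the opposite order.
\item Set $\xi=(\xi_1,\dots,\xi_m)$ with $\xi_j=X_j/\sqrt n$. The
hypotheses enter only through the bounds
\begin{equation}\label{E:normalized}
\sigma(\xi)\le\frac{C}{\sqrt n},\qquad
\norm{\E\xi_j}_p\le C_0\,n^{1/p}\quad\text{for }2\le p\le2(d-1).
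\end{equation}
The first follows from Section \ref{S:ccp}. The second is
\eqref{E:mean} when $p=2(d-1)$, and it passes to smaller $p$ because
$n^{-1/p}\norm{\cdot}_p$ is nondecreasing in $p$.
\end{enumerate}

\section{The background and earlier proofs}

The CCP originates in Talagrand's work on product measures \cite{Ta}, as
does the use of distances to convex sublevel sets. Guionnet and Zeitouni
\cite{GZ} applied his inequality to convex trace functions of random
matrices. From \cite{MS} we keep the cyclic block matrix, the splitting
of a power into two convex parts, and the net argument. We do not use
their extension lemma, truncation, comparison of medians, eigenvalue
perturbation bound, or Fourier polarization. The truncation argument was
revisited by Augeri \cite{Augeri}. Louart \cite{Louart} gave another
proof, also using polarization, of a version for matrices with bounded
operator norm.

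Lemma \ref{T:gradient} below is an analogue of the Gaussian inequality
of Maurey and Pisier \cite{Pisier}, and it has close relatives for
convex functions. Adamczak \cite{Adamczak} treats quadratic forms under
the CCP by convex Lipschitz extension. Bobkov, Nayar and Tetali
\cite[Section 6]{BNT} combine such extensions with an independent copy
to bound the tails of a convex function by those of its gradient, up to
an optimization over the truncation level. Adamczak and Strzelecki
\cite[Section 6]{AS} obtain bounds in terms of the gradient from weak
transportation inequalities. What we contribute here is the direct
argument with a random level, and its use for Theorem \ref{T:main}.
Lemma \ref{T:phases} is a block form of the classical comparison between
periodic and antiperiodic Jacobi matrices.

\section{The proof: one Hermitian matrix}\label{S:special}

The analytic content of the theorem is the following estimate.

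\begin{prop}\label{T:Hermitian}
Let $A\in M_N^{sa}$ be random with $\sigma=\sigma(A)<\infty$. Let
$k\ge2$ be an integer and $p=2(k-1)$. Then, for $q\ge1$,
\[
\bigl\Vert\tr A^k-\E\tr A^k\bigr\Vert_{L_q}\le
12k\sigma\sqrt q\,
\Bigl(\norm{\E A}_p+162\,\sigma N^{\frac12+\frac1p}
+\sigma\sqrt{pq}\Bigr)^{k-1}.
\]
\end{prop}

The key point is that a convex function need not be Lipschitz in order
to concentrate: a local Lipschitz constant with finite moments will do.

\begin{lemma}\label{T:gradient}
Let $X\in V$ be random with $\sigma=\sigma(X)<\infty$. Let $f:V\to\R$ be
convex, and let $L:V\to[0,\infty)$ be a Borel function such that
\[
f(x)-f(y)\le L(x)\abs{x-y}\qquad(x,y\in V).
\]
If $q\ge1$ and $L(X)\in L_{2q}$, then
\[
\norm{f(X)-\E f(X)}_{L_q}\le6\sigma\sqrt q\,\norm{L(X)}_{L_{2q}} .
\]
\end{lemma}

\begin{proof}
Let $u(a)=\Prob[f(X)\le a]$, and fix $a$ with $u(a)>0$. The set
$D=\{f\le a\}$ is closed and convex. Taking for $y$ the point of $D$
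nearest to $x$ gives $(f(x)-a)_+\le L(x)\dist(x,D)$. By the
Cauchy--Schwarz inequality and \eqref{E:dist} with $r=2q$,
\[
\E\bigl(f(X)-a\bigr)_+^q\le u(a)^{-1/2}\,b^q,
\qquad\text{where } b=\sigma\sqrt{2q}\,\norm{L(X)}_{L_{2q}} .
\]
Now take $a=f(X')$. Since $u$ is the distribution function of $f(X')$,
the variable $u(f(X'))$ stochastically dominates a uniform variable on
$(0,1)$. By symmetry,
\[
\E\abs{f(X)-f(X')}^q=2\,\E\bigl(f(X)-f(X')\bigr)_+^q
\le2b^q\int_0^1s^{-1/2}\,ds=4b^q .
\]
In particular $f(X)$ is integrable. Jensen's inequality and $4\sqrt2<6$
finish the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{T:Hermitian}]
Let $\phi(s)=\max\{s,0\}^k$ and $f(B)=\tr\phi(B)$ for $B\in M_N^{sa}$.
Suppose $B,H\in M_N^{sa}$ have orthonormal eigenbases $(v_i),(w_j)$ with
eigenvalues $(\beta_i),(\eta_j)$. As $\phi$ is convex and $C^1$, we have
Klein's inequality:
\begin{multline*}
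f(H)-f(B)-\tr\bigl[\phi'(B)(H-B)\bigr]\\
=\sum_{i,j}\abs{\inprod{v_i}{w_j}}^2
\bigl(\phi(\eta_j)-\phi(\beta_i)-\phi'(\beta_i)(\eta_j-\beta_i)\bigr)\ge0 .
\end{multline*}
Thus $f$ has a supporting affine function at each point. So it is
convex, and Lemma \ref{T:gradient} applies with
$L(B)=\norm{\phi'(B)}_2\le k\norm{B}_p^{k-1}$. Since
$\tr A^k=f(A)+(-1)^kf(-A)$ and $2q(k-1)=pq$, the lemma for $A$ and for
$-A$ gives
\[
\bigl\Vert\tr A^k-\E\tr A^k\bigr\Vert_{L_q}
\le12k\sigma\sqrt q\,\bigl\Vert\norm{A}_p\bigr\Vert_{L_{pq}}^{k-1}.
\]
Because $p\ge2$, the norm $\norm{\cdot}_p$ is $1$-Lipschitz. Hence, by
\eqref{E:sigma} and with $W=A-\E A$,
\[
\bigl\Vert\norm{A}_p\bigr\Vert_{L_{pq}}
\le\E\norm{A}_p+\sigma\sqrt{pq}
\le\norm{\E A}_p+N^{1/p}\,\E\norm{W}_\infty+\sigma\sqrt{pq}.
\]
Finally, the unit sphere of $\C^N\cong\R^{2N}$ has a $\frac14$-net
$\net$ with at most $9^{2N}$ points, and
$\norm{W}_\infty\le2\max_{v\in\net}\abs{\inprod{Wv}{v}}$; see
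\cite[Lemmas 5.2 and 5.4]{Vershynin}. Each map $B\mapsto\inprod{Bv}{v}$
is linear and $1$-Lipschitz, so \eqref{E:sigma} with $r=N$ yields
\begin{equation}\label{E:net}
\E\norm{W}_\infty
\le2\Bigl(\sum_{v\in\net}\E\abs{\inprod{Wv}{v}}^N\Bigr)^{1/N}
\le162\,\sigma\sqrt N .
\end{equation}
The last three displays give the proposition.
\end{proof}

\section{The general case: two phases suffice}\label{S:general}

Given $y_1,\dots,y_k\in M_n$ with $k\ge2$, let $S\in M_{kn}$ be the
block matrix with $y_l$ in position $(l,l+1)$, indices taken modulo $k$,
and zeros elsewhere. For $\theta\in\R$ define the Hermitian matrix
\[
A_\theta=e^{i\theta}S+e^{-i\theta}S^* .
\]

\begin{lemma}\label{T:phases}
For every $\theta\in\R$,
\[
4k\re\bigl(e^{ik\theta}\tr(y_1\cdots y_k)\bigr)
=\tr A_\theta^k-\tr A_{\theta+\pi/k}^k .
\]
\end{lemma}

\begin{proof}
Expand $A_\theta^k$. A product of $a$ factors $S$ and $k-a$ factors
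$S^*$ shifts the block index by $2a-k$, so its trace is zero unless
$a\in\{0,k/2,k\}$. Terms with $a=k/2$ do not depend on $\theta$. Since
$\tr S^k=k\tr(y_1\cdots y_k)$, the other two terms add up to
$2k\re(e^{ik\theta}\tr(y_1\cdots y_k))$, which changes sign when
$\theta$ increases by $\pi/k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The number of monomials in $P$ is bounded in terms of $m$ and $d$. So it
is enough to prove \eqref{E:moment} for $\tr(y_1\cdots y_k)$, where
$1\le k\le d$ and each $y_l$ is some $\xi_j$ or $\xi_j^*$. If $k=1$, the
real and imaginary parts are linear $\sqrt n$-Lipschitz functions of
$\xi$, and \eqref{E:sigma} and \eqref{E:normalized} give the bound.

Let $k\ge2$ and $p=2(k-1)$. The matrix $A_\theta$ is a real-linear
function of $\xi$. As $S^*S$ is block diagonal with blocks $y_l^*y_l$,
this function satisfies
\[
\norm{A_\theta}_r\le2\norm{S}_r\le2k^{1/r}\max_j\norm{\xi_j}_r
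\qquad(r\ge1)
\]
for every value of $\xi$. Use this with $r=2$ to bound the norm of the
linear map, and with $r=p$ at the point $\E\xi$. By
\eqref{E:normalized}, we get $\sigma(A_\theta)\le C/\sqrt n$ and
$\norm{\E A_\theta}_p\le Cn^{1/p}$. Since $(k-1)/p=1/2$, Proposition
\ref{T:Hermitian} with $N=kn$ gives
\[
\bigl\Vert\tr A_\theta^k-\E\tr A_\theta^k\bigr\Vert_{L_q}
\le C\sqrt{\frac qn}\,\Bigl(n^{1/p}+\sqrt{\frac qn}\,\Bigr)^{k-1}
\le C\Bigl(\sqrt q+\Bigl(\frac qn\Bigr)^{k/2}\Bigr).
\]
Lemma \ref{T:phases}, with $\theta=0$ and $\theta=-\pi/(2k)$, transfers
this bound to the real and imaginary parts of $\tr(y_1\cdots y_k)$. As
$(q/n)^{k/2}\le\max\{1,(q/n)^{d/2}\}$, this proves \eqref{E:moment}.

For \eqref{E:tail}, let $C_1\ge1$ be a constant for which
\eqref{E:moment} holds, and put $s=t/(eC_1)$ and
$q=\min\{s^2,ns^{2/d}\}$. If $q\ge1$, then
$\norm{Z_P-\E Z_P}_{L_q}\le t/e$, so Markov's inequality bounds the
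probability in \eqref{E:tail} by $e^{-q}$. If $q<1$, it is trivially at
most $e^{1-q}$. Since $q\ge(eC_1)^{-2}\min\{t^2,nt^{2/d}\}$, the proof
is complete.
\end{proof}

\section{A shortcut for centered matrices}\label{S:shortcut}

Suppose that $\norm{\E X_j}_\infty\le C_0\sqrt n$ for all $j$, which is
more restrictive than \eqref{E:mean} but includes the centered case.
Then \eqref{E:moment} follows from Section \ref{S:ccp} and \eqref{E:net}
alone. The idea is to make the polynomial convex by adding a multiple of
the squared Euclidean norm, a device that Louart and Couillet \cite{LC}
used for resolvents.

It suffices to treat $F(x)=\re\tr P(x)$ on $V=(M_n)^m$, since $P$ may be
replaced by $-iP$. Apply \eqref{E:net} to the Hermitian real and
imaginary parts of each $\xi_j$. By Markov's inequality there is a
constant $R$ such that $\xi$ lies with probability at least $1/2$ in the
convex set $D=\{x:\max_j\norm{x_j}_\infty\le R\}$. For $y\in D$ and
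$h\in V$, write $F(y+h)=F(y)+\sum_{k=1}^dF_k(y,h)$ with $F_k$
homogeneous of degree $k$ in $h$. The inequalities
$\abs{\tr BH}\le\norm{B}_2\norm{H}_2$ and
$\norm{BH}_2\le\norm{B}_\infty\norm{H}_2$ give
\[
\abs{F_1(y,h)}\le C\sqrt n\abs{h},\qquad
\abs{F_k(y,h)}\le C\abs{h}^k\quad(k\ge2).
\]
By the bound on $F_2$, the functions
$f_\pm(x)=\lambda\abs{x}^2\pm F(x)$ are convex on $D$ for a suitable
constant $\lambda$. By the bound on $F_1$, and since
$\abs{y}\le R\sqrt{mn}$ on $D$, they are $\ell$-Lipschitz there with
$\ell=C\sqrt n$. Therefore
\[
g_\pm(x)=\min_{y\in D}\bigl(f_\pm(y)+\ell\abs{x-y}\bigr)
\]
are convex and $\ell$-Lipschitz on $V$, and $G=(g_+-g_-)/2$ agrees with
$F$ on $D$. Comparing $F$ and $G$ with their common value at the nearest
point of $D$, we find
\[
\abs{F-G}\le C\bigl(\sqrt n\,\delta+\delta^d\bigr),
\qquad\delta=\dist(\cdot,D).
\]
Now $\norm{G(\xi)-\E G(\xi)}_{L_q}\le C\sqrt q$ by \eqref{E:sigma}, and
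$\norm{\delta(\xi)}_{L_r}\le C\sqrt{r/n}$ by \eqref{E:dist}. Taking
$r=q$ and $r=dq$ gives \eqref{E:moment}.

\begin{thebibliography}{99}

\bibitem{Adamczak}
R.~Adamczak.
A note on the Hanson--Wright inequality for random vectors with
dependencies.
\emph{Electron. Commun. Probab.}, 20, 2015. arXiv:1409.8457.

\bibitem{AS}
R.~Adamczak and M.~Strzelecki.
On the convex Poincar\'e inequality and weak transportation
inequalities.
\emph{Bernoulli}, 25:341--374, 2019. arXiv:1703.01765.

\bibitem{Augeri}
F.~Augeri.
On the large deviations of traces of random matrices.
arXiv:1605.03894, 2016.

\bibitem{BNT}
S.~G. Bobkov, P.~Nayar, and P.~Tetali.
Concentration properties of restricted measures with applications to
non-Lipschitz functions.
arXiv:1506.06174, 2015.

\bibitem{GZ}
A.~Guionnet and O.~Zeitouni.
Concentration of the spectral measure for large matrices.
\emph{Electron. Commun. Probab.}, 5:119--136, 2000.

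\bibitem{Louart}
C.~Louart.
Sharp bounds for the concentration of the resolvent in convex
concentration settings.
arXiv:2201.00284, 2022.

\bibitem{LC}
C.~Louart and R.~Couillet.
Concentration of measure and large random matrices with an application
to sample covariance matrices.
arXiv:1805.08295, 2018.

\bibitem{MS}
M.~W. Meckes and S.~J. Szarek.
Concentration for noncommutative polynomials in random matrices.
\emph{Proc. Amer. Math. Soc.}, 140:1803--1813, 2012. arXiv:1101.1923.

\bibitem{Pisier}
G.~Pisier.
Probabilistic methods in the geometry of Banach spaces.
In \emph{Probability and Analysis (Varenna, 1985)}, Lecture Notes in
Math. 1206, pages 167--241. Springer, 1986.

\bibitem{Ta}
M.~Talagrand.
Concentration of measure and isoperimetric inequalities in product
spaces.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 81:73--205, 1995.

\bibitem{Vershynin}
R.~Vershynin.
Introduction to the non-asymptotic analysis of random matrices.
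In \emph{Compressed Sensing}, pages 210--268. Cambridge Univ. Press,
2012. arXiv:1011.3027.

\end{thebibliography}

\end{document}
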